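\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\vx}{\bm{x}}
\newcommand{\vX}{\bm{X}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{\bf An elementary proof of the Gaussian and bootstrap approximations for quantile-based modal regression}
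\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang, Kato and Ruppert estimate the conditional mode by minimizing the derivative of a smoothed quantile regression fit. Their main theorem is a Gaussian approximation for $M$ sparse contrasts of this estimator, where $M$ may be far larger than the sample size $n$. Two companion theorems justify a pivotal and a nonparametric bootstrap. We give one short, self-contained proof of all three. The key point is that, up to a negligible error, only polynomially many of the $M$ contrasts are distinct. After this reduction, a union bound and a third-order Taylor expansion do the work previously done by empirical process theory and the high-dimensional central limit theorem. The hypotheses also become weaker: four moments of the covariates suffice, and for bandwidths $n^{-a}$ with $1/7<a<1/5$ there is no restriction on $M$.
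\end{abstract}

\section{Introduction}

\subsection{Overview}

The derivative of a quantile function is the reciprocal of the density, so a conditional mode $m(\vx)$ can be located by minimizing that derivative. \citet{ZKR}, henceforth ZKR, turn this into an estimator $\hat m(\vx)$ by smoothing the linear quantile regression process with a bandwidth $h$. Their Theorem 1 states that $M$ sparse linear combinations of the errors $\sqrt{nh^3}\{\hat m(\vx_\ell)-m(\vx_\ell)\}$, $1\le\ell\le L$, are jointly close to Gaussian, uniformly over rectangles. Their Theorems 2 and 3 state that two bootstraps estimate this Gaussian law consistently.

The original proof of Theorem 1 imports four substantial results: a uniform Bahadur representation \citep{OKH}, a local maximal inequality for VC type classes \citep{CCK14}, the central limit theorem for rectangles \citep{CCK17}, and the anti-concentration inequality of \citet{Nazarov}. The bootstrap theorems add a Gaussian comparison inequality, the multiplier inequality of \citet{HW}, and a second Bahadur representation modeled on \citet{BCCF}.

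In this paper we prove the three theorems without importing any of these results. The proof rests on three observations.

First, the bandwidth condition forces $h\ge n^{-1/5}$, which leaves a power of $n$ to spare. Even in the maximum norm, the third moments of the summands in the linear term add up to $O(n^{-1/5})$. Logarithmic losses are therefore harmless, and a union bound over a single grid replaces chaining and VC theory.

Second, the apparent obstacle to using this slack, namely that $\log M$ may be a power of $n$, is not a real one. Each contrast is described by boundedly many bounded parameters. Rounding them at scale $1/n$ leaves $n^{O(1)}$ contrasts, and several upper bounds on one contrast amount to a single upper bound. In polynomial dimension the crudest smoothing argument is enough. It tolerates a mismatch of covariances, so one proposition serves the estimator and both bootstraps.

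Third, the exponential moment behind the union bound holds unconditionally for a bootstrap sample. The estimator is thus linearized only once, by an argument that applies to the original and the resampled data alike.

Beyond calculus and elementary probability, we use Gaussian integration by parts, the bound $\sqrt{2\log(2p)}$ on the expected largest modulus of $p$ standard normal variables, and the H\"older continuity of Brownian paths.

\subsection{Literature review}

The estimator of ZKR is a smoothed version of that of \citet{OKH}. \citet{FH} smooth the quantile regression objective instead and obtain rates of convergence. We know of no proof of the theorems of ZKR other than the original one. We keep its outline, which is to linearize and then approximate the linear term. The Taylor expansions in Lemma \ref{lem:der} and Proposition \ref{prop:lin}, and the treatment of nuisance parameters in Theorem \ref{thm:piv}, follow ZKR closely.

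The individual devices have earlier sources. Passing to a finite net before a Gaussian approximation is the approach of \citet{CCK14,CCK16} to suprema of empirical processes; here the net is so fine that its error can be bounded pathwise. Smooth maxima and the interpolation in Lemma \ref{lem:log} go back to \citet{Chatterjee}, \citet{Rollin} and \citet{CCK13}. The logistic function in that lemma is the ``softmax selector'' of \citet{GZ}. \citet{CCKK} combine a logistic approximation with Slepian interpolation, and bound Gaussian boundary layers directly by the expected maximum. These two papers and \citet{LM} work toward sharp rates, which are not needed here. Lemma \ref{lem:log} is a crude member of the same family, and we claim no novelty for it.

Locating a minimizer through convexity, as in Lemma \ref{lem:bah}, is classical \citep{Jureckova,Niemiro,HP}. Lemma \ref{lem:union} is a one-step bracketing bound. Its bootstrap half is an exponential-moment form of Le Cam's Poissonization, which \citet{LSW} use to obtain a bootstrap Bahadur representation. Our contribution is the reduction showing that the most basic form of each device already gives the theorems of ZKR.

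\subsection{Organization}

Section \ref{sec:setup} recalls the estimator, Section \ref{sec:main} states the results, and Section \ref{sec:sum} concludes. Appendix \ref{app:tools} proves two general lemmas, and Appendix \ref{app:proofs} contains the remaining proofs.

\section{The smoothed quantile estimator of the mode}\label{sec:setup}

The data $\cD_n=(Y_i,\vX_i)_{i=1}^n$ are i.i.d.\ copies of $(Y,\vX)\in\R\times\R^d$, whose law $P$ is fixed. Let $f(y\mid\vx)$, $F(y\mid\vx)$ and $Q_{\vx}(\tau)$ be the conditional density, distribution function and quantile function. The model is
\[
Q_{\vx}(\tau)=\vx^T\beta(\tau),\qquad \tau\in(0,1),
\]
for $\vx$ in the support $\cX$ of $\vX$. For each $\vx$ in a set $\cX_0\subset\cX$, the density $f(\cdot\mid\vx)$ has a unique maximizer $m(\vx)$. Put $s_{\vx}(\tau)=Q_{\vx}'(\tau)=1/f(Q_{\vx}(\tau)\mid\vx)$. Then $m(\vx)=Q_{\vx}(\tau_{\vx})$, where $\tau_{\vx}$ is the unique minimizer of $s_{\vx}$.

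Fix $\epsilon\in(0,1/2)$, and write $\cT=[\epsilon,1-\epsilon]$ and $\cT'=[\epsilon/2,1-\epsilon/2]$. With $\rho_\tau(u)=u\{\tau-I(u\le0)\}$, let $\hat\beta(\tau)$ be any measurable choice of minimizer of $b\mapsto\sum_i\rho_\tau(Y_i-\vX_i^Tb)$ \citep{KB}. For a kernel $K$ with $\int K=1$, the estimator is defined by
\[
\hat Q_{\vx}(\tau)=\int\vx^T\hat\beta(\tau-ht)K(t)\,dt,\quad
\hat s_{\vx}=\hat Q_{\vx}',\quad
\hat\tau_{\vx}\in\argmin_{\tau\in\cT}\hat s_{\vx}(\tau),\quad
\hat m(\vx)=\hat Q_{\vx}(\hat\tau_{\vx}).
\]
A star marks the same objects computed from $n$ independent draws $(Y_i^*,\vX_i^*)$ from the empirical distribution of the data.

\section{Main results}\label{sec:main}

\subsection{Notation and conditions}

The Euclidean norm is $\|\cdot\|$, and $\|\cdot\|_\infty$ is the largest absolute entry of a vector or matrix. Inequalities between vectors are coordinatewise. Constants $c,C>0$ do not depend on $n$ and may change between occurrences. Let $\P_n$ and $\P_n^*$ be the empirical measures of the sample and of the bootstrap sample, and put
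\[
\G_n=\sqrt n(\P_n-P),\qquad \G_n^*=\sqrt n(\P_n^*-P).
\]
Both are centered at $P$, and $O_P$ refers to the joint law of the data and the resampling. The variable $U=F(Y\mid\vX)$ is uniform on $(0,1)$ and independent of $\vX$; we define $U_i$ and $U_i^*$ in the same way.

\begin{assumption}\label{as:1}
(i) $\cX_0$ is compact.
(ii) $\epsilon<\tau_{\vx}<1-\epsilon$ on $\cX_0$.
(iii) $\E\|\vX\|^4<\infty$, and $\Omega=\E[\vX\vX^T]$ is positive definite.
(iv) For $\vx\in\cX$, $f(\cdot\mid\vx)$ is of class $C^3$, and it and its first three derivatives are bounded in modulus by a constant $C_1$.
(v) $f(y\mid\vx)\ge c_1>0$ whenever $\vx\in\cX$ and $Q_{\vx}(\epsilon/2)\le y\le Q_{\vx}(1-\epsilon/2)$.
(vi) $f''(m(\vx)\mid\vx)\le-c_2<0$ on $\cX_0$.
(vii) $K$ is symmetric, has three derivatives, and vanishes outside $[-1,1]$.
(viii) $h\to0$ and $nh^5/\log n\to\infty$.
\end{assumption}

This is Assumption 1 of ZKR with its weakest moment condition. By Condition (viii) we may take $n$ so large that $n^{-1/5}\le h<\epsilon/2$. Two rates recur:
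\[
\eta=h+\sqrt{\frac{\log n}{nh^5}}\to0,
\qquad
\varrho=\sqrt{nh^7}+\sqrt{h\log n}+\frac{\log n}{\sqrt{nh^5}}.
\]
Note that $\eta\sqrt{\log n}\le\varrho$.

\subsection{Uniform linear representation}\label{sec:lin}

Let $J(\tau)=\E[f(\vX^T\beta(\tau)\mid\vX)\vX\vX^T]$. The influence function of ZKR factors as $\psi_{\vx}=a_{\vx}^T\phi_{\tau_{\vx}}$, where
\[
a_{\vx}=-\frac{s_{\vx}(\tau_{\vx})}{s_{\vx}''(\tau_{\vx})}J(\tau_{\vx})^{-1}\vx,
\qquad
\phi_\tau(u,\vx')=\frac1{\sqrt h}K'\Big(\frac{\tau-u}{h}\Big)\vx'.
\]
Under $P$, $\P_n$ and $\P_n^*$, these functions are evaluated at $(U,\vX)$. For $\tau\in\cT$ we have $P\phi_\tau=0$.

\begin{proposition}[Linear representation for both samples]\label{prop:lin}
Under Assumption \ref{as:1}, uniformly in $\vx\in\cX_0$, we have $\hat\tau_{\vx}-\tau_{\vx}=O_P(h\eta)$ and
\[
\sqrt{nh^3}\{\hat m(\vx)-m(\vx)\}=-\G_n\psi_{\vx}+O_P(\varrho).
\]
The same holds with $\hat\tau_{\vx}^*,\hat m^*,\G_n^*$ in place of $\hat\tau_{\vx},\hat m,\G_n$.
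\end{proposition}

ZKR write the linear term with the opposite sign. This affects none of the theorems, because centered Gaussian laws are symmetric.

\subsection{Gaussian and bootstrap approximations}\label{sec:app}

Take design points $\vx_1,\dots,\vx_L\in\cX_0$, a deterministic $M\times L$ matrix $D$ with rows $D_k^T$, and a deterministic matrix $\Gamma=\diag(\Gamma_1,\dots,\Gamma_M)$. All of these may vary with $n$. Put
\[
A=\Gamma^{-1}D,\qquad
\Sigma=\big(P[\psi_{\vx_\ell}\psi_{\vx_{\ell'}}]\big)_{\ell,\ell'\le L},\qquad
G\sim N(0,\Sigma),\qquad
\lambda=1+\log(M\wedge n).
\]
For a diagonal estimator $\hat\Gamma$ of $\Gamma$ computed from $\cD_n$, put $\hat A=\hat\Gamma^{-1}D$. The next assumption is Assumption 2 of ZKR.

\begin{assumption}\label{as:2}
For every $k\le M$:
(i) $D_k$ has at most $C$ nonzero entries, and $\|D_k\|_\infty\le C$;
(ii) $D_k^T\Sigma D_k\ge c$;
(iii) $c\le\Gamma_k\le C$.
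\end{assumption}

\subsubsection{Gaussian approximation}

\begin{theorem}[Gaussian approximation]\label{thm:main}
Let Assumptions \ref{as:1} and \ref{as:2} hold, and let
\begin{equation}\label{eq:rate}
\lambda\Big(nh^7+\frac{\log^2n}{nh^5}\Big)\to0.
\end{equation}
Then
\[
\sup_{b\in\R^M}\Big|\P\Big(A\sqrt{nh^3}\big(\hat m(\vx_\ell)-m(\vx_\ell)\big)_{\ell=1}^L\le b\Big)-\P(AG\le b)\Big|\to0.
\]
If $\|\hat\Gamma-\Gamma\|_\infty=O_P(\eta)$, then $A$ may be replaced by $\hat A$ in the first probability.
\end{theorem}

Theorem \ref{thm:main} and the two bootstrap theorems all follow from the next proposition. For an integer $N$, let
\[
\cF_N=\Big\{\sum_{j=1}^Na_j^T\phi_{t_j}:\ a_j\in\R^d,\ \|a_j\|\le N,\ t_j\in\cT\Big\}.
\]

\begin{proposition}[Gaussian approximation of kernel sums]\label{prop:key}
Let Assumptions \ref{as:1} and \ref{as:2} hold, and fix $N$. For each $n$, let $\chi_1,\dots,\chi_M\in\cF_N$, and let $(\tilde U_i,\tilde{\vX}_i)$, $i\le n$, be independent random elements of $\R\times\R^d$ with $n^{-1}\sum_i\E\|\tilde{\vX}_i\|^3=O(1)$. Define $S\in\R^M$ by
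\[
S_k=n^{-1/2}\sum_{i=1}^n\big\{\chi_k(\tilde U_i,\tilde{\vX}_i)-\E\chi_k(\tilde U_i,\tilde{\vX}_i)\big\},
\]
and let $T$ be a random vector in $\R^M$. If
\begin{equation}\label{eq:key}
\lambda^2\,\|\Cov(S)-A\Sigma A^T\|_\infty\to0
\quad\text{and}\quad
\sqrt\lambda\,\|T-S\|_\infty\stackrel{P}{\to}0,
\end{equation}
then $\sup_{b\in\R^M}|\P(T\le b)-\P(AG\le b)|\to0$.
\end{proposition}

\subsubsection{Pivotal bootstrap}

Estimate $J(\tau)$ by $\hat J(\tau)=(nh)^{-1}\sum_iK((Y_i-\vX_i^T\hat\beta(\tau))/h)\vX_i\vX_i^T$, and put
\[
\hat a_{\vx}=-\frac{\hat s_{\vx}(\hat\tau_{\vx})}{\hat s_{\vx}''(\hat\tau_{\vx})}\hat J(\hat\tau_{\vx})^{-1}\vx,
\qquad
\hat\psi_{\vx}=\hat a_{\vx}^T\phi_{\hat\tau_{\vx}}.
\]
The pivotal bootstrap draws i.i.d.\ uniform variables $U_i^\circ$ on $(0,1)$, independently of $\cD_n$, and forms $\hat\Psi_i=(\hat\psi_{\vx_\ell}(U_i^\circ,\vX_i))_{\ell=1}^L$.

Since $\hat s_{\vx}''$ is a convolution with $K'''$, in this subsection alone we understand Condition (vii) to include $\int|K'''|<\infty$. Equivalently, $K''$ has bounded variation, and it is then absolutely continuous. ZKR read the condition this way throughout: the proof of their Lemma 6 invokes the bounded variation of $K''$.

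\begin{theorem}[Validity of pivotal bootstrap]\label{thm:piv}
Let Assumptions \ref{as:1} and \ref{as:2} hold, with Condition (vii) understood as above, and let
\begin{equation}\label{eq:boot}
\|\hat\Gamma-\Gamma\|_\infty=O_P(\eta)\quad\text{and}\quad\eta\lambda^2\to0.
\end{equation}
Then
\[
\sup_{b\in\R^M}\Big|\P\Big(n^{-1/2}\sum_{i=1}^n\hat A\hat\Psi_i\le b\ \Big|\ \cD_n\Big)-\P(AG\le b)\Big|\stackrel{P}{\to}0.
\]
\end{theorem}

\subsubsection{Nonparametric bootstrap}

\begin{theorem}[Validity of nonparametric bootstrap]\label{thm:np}
Under Assumptions \ref{as:1} and \ref{as:2}, \eqref{eq:rate} and \eqref{eq:boot},
\[
\sup_{b\in\R^M}\Big|\P\Big(\hat A\sqrt{nh^3}\big(\hat m^*(\vx_\ell)-\hat m(\vx_\ell)\big)_{\ell=1}^L\le b\ \Big|\ \cD_n\Big)-\P(AG\le b)\Big|\stackrel{P}{\to}0.
\]
\end{theorem}

\begin{remark}[Comparison with the original conditions]
Theorem 1 of ZKR assumes that $\E\|\vX\|^q<\infty$ for some $q\ge4$, and that each of
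\[
\frac{\log^7(Mn)}{nh},\quad
\frac{\log^3(Mn)}{n^{1-2/q}h},\quad
h\log M,\quad
\frac{(\log^2n)\log M}{nh^5},\quad
nh^7\log M
\]
tends to zero. Here $\log M$ must be read as $\log(M\vee2)$, since otherwise nothing controls the bias when $M=1$. As $\lambda\le3\log(M\vee2)$, the last two conditions alone imply \eqref{eq:rate}. The hypotheses of their Theorem 2 include $q>4$, the first half of \eqref{eq:boot}, $h\log^2M\to0$ and $(\log n)(\log^4M)/(nh^5)\to0$, so they imply \eqref{eq:boot}. Their Theorem 3 also requires $nh^7\log M\to0$ and $(\log^4M)/(n^{1-\gamma}h^5)\to0$ for a small $\gamma>0$, which give \eqref{eq:rate}. Hence Theorems \ref{thm:main}--\ref{thm:np} contain Theorems 1--3 and Proposition 2 of ZKR. If $h=n^{-a}$ with $1/7<a<1/5$, our rate conditions hold for arbitrary $L$ and $M$.
\end{remark}

\section{Summary}\label{sec:sum}

When the covariate dimension is fixed, simultaneous inference on sparse contrasts of the conditional mode is a problem of polynomial dimension, however many contrasts there are. This is why elementary estimates give the Gaussian approximation and the validity of both bootstraps. ZKR also have an extension to covariates of growing dimension (their Section 5), which we have not treated.

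\appendix

\section{Technical tools}\label{app:tools}

\begin{lemma}[Union bound for both samples]\label{lem:union}
Let $\chi_\theta$ be real functions of $V=(Y,\vX)$, with $\theta$ ranging over a subset of a fixed Euclidean ball. The functions and the subset may depend on $n$. Fix $q\ge2$ and a function $H$ with $PH^q<\infty$, and let $\sigma^2=\sigma_n^2\ge n^{2/q-1}\log n$. Suppose that, for all $\theta$ and all $\delta>0$,
\[
|\chi_\theta|\le H,\qquad
P\chi_\theta^2\le C\sigma^2,\qquad
P\sup_{\|\theta'-\theta\|\le\delta}|\chi_{\theta'}-\chi_\theta|\le Cn\delta.
\]
Then $\sup_\theta|\G_n\chi_\theta|$ and $\sup_\theta|\G_n^*\chi_\theta|$ are $O_P(\sigma\sqrt{\log n})$.
\end{lemma}

\begin{proof}
\textbf{Step 1} (finitely many bounded functions). Let $B=n^{1/q}$. Since $nP(H>B)\to0$, with probability tending to one no observation, and hence no resampled observation, has $H>B$. Also $\sqrt nP[HI(H>B)]\le CB/\sqrt n\le C\sigma$. So we may multiply $\chi_\theta$ by $I(H\le B)$ and assume $|\chi_\theta|\le B$.

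Split the index set into $n^{O(1)}$ cells of diameter at most $n^{-2}$. Let $l$ and $u$ be the infimum and supremum of $\chi_\theta$ over a cell. Then $P(u-l)\le C/n$, and so $Pl^2$ and $Pu^2$ are at most $C\sigma^2+CB/n\le C\sigma^2$. On the cell,
\[
\G_nl-Cn^{-1/2}\le\G_n\chi_\theta\le\G_nu+Cn^{-1/2},
\]
and likewise for $\G_n^*$. It remains to bound $\G_ng$ and $\G_n^*g$ from above for the $n^{O(1)}$ functions $g=u-Pu$ and $g=Pl-l$.

\textbf{Step 2} (one exponential moment). Put $t=\sigma^{-1}\sqrt{(\log n)/n}$, so that $|tg|\le2$. By the inequality $x\le e^{x-1}$, both $e^{tn\P_ng}$ and $\E[e^{tn\P_n^*g}\mid\cD_n]=(\P_ne^{tg})^n$ are at most $\exp\sum_i(e^{tg(V_i)}-1)$. Since $\exp(e^x-1)\le1+x+Cx^2$ for $|x|\le2$, this variable has mean at most $(1+Ct^2\sigma^2)^n\le n^C$. By Markov's inequality and a union bound, with probability tending to one all the variables $t\sqrt n\,\G_ng$ and $t\sqrt n\,\G_n^*g$ are at most $C\log n$.
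\end{proof}

\begin{lemma}[Logistic smoothing]\label{lem:log}
Let $Z\sim N(0,R)$ in $\R^p$ have unit variances, and let $S=\sum_{i=1}^n\xi_i$ be a sum of independent centered vectors in $\R^p$. Put $\Delta=\|\Cov(S)-R\|_\infty$, $\mu=\sum_i\E\|\xi_i\|_\infty^3<\infty$ and $\omega=\sqrt{2\log(2p)}$. For $b\in\R^p$, $\delta>0$ and $t\in\R$, let
\[
g_t(z)=\Big\{1+\sum_{j=1}^pe^{(z_j-b_j-t)/\delta}\Big\}^{-1}.
\]
Then, with an absolute constant $C$,
\[
0\le\frac{d}{dt}\E g_t(Z)\le\omega
\qquad\text{and}\qquad
|\E g_t(S)-\E g_t(Z)|\le C\Big(\frac{\Delta\omega}{\delta}+\frac{\mu}{\delta^3}\Big).
\]
\end{lemma}

\begin{proof}
Write $g=g_t$ and $w_j=g\,e^{(z_j-b_j-t)/\delta}$. Then $w_j>0$, $\sum_jw_j=1-g$, and
\[
\delta\,\partial_tg=g(1-g),\qquad
\delta\,\partial_kg=-gw_k,\qquad
\delta\,\partial_kw_j=w_j\{I(j=k)-w_k\}.
\]
Differentiating further gives $\sum_{j,k}|\partial_{jk}g|\le3g(1-g)/\delta^2$ and $\sum_{j,k,l}|\partial_{jkl}g|\le13/\delta^3$.

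\textbf{Step 1} (shifting the threshold). Fix $y\in\R^p$ and $\sigma>0$, and evaluate $g$ and $w_j$ at $y+\sigma Z$. Gaussian integration by parts and the bound $R_{jk}\le1=R_{jj}$ give
\begin{equation}\label{eq:anti}
\omega\ge\E\|Z\|_\infty\ge\E\sum_jZ_jw_j
=\frac\sigma\delta\,\E\Big[\sum_jw_j-\sum_{j,k}R_{jk}w_jw_k\Big]
\ge\frac\sigma\delta\,\E[g(1-g)].
\end{equation}
The case $y=0$, $\sigma=1$ is the first claim.

\textbf{Step 2} (interpolation). Take $Z$ independent of the $\xi_i$, and let $V_u=\sqrt u\,S+\sqrt{1-u}\,Z$. For $0<u<1$, Gaussian integration by parts gives
\[
2\frac{d}{du}\E g(V_u)=\sum_iu^{-1/2}\,\E[\xi_i^T\nabla g(V_u)]-\tr\{R\,\E\nabla^2g(V_u)\}.
\]
Expand $\nabla g$ about $V_u-\sqrt u\,\xi_i$, which is independent of $\xi_i$. The $i$th summand becomes
\[
\tr\{\Cov(\xi_i)\,\E\nabla^2g(V_u-\sqrt u\,\xi_i)\}+O(\delta^{-3}\E\|\xi_i\|_\infty^3).
\]
Changing the argument of the Hessian back to $V_u$ costs $O(\delta^{-3}\E\|\xi_i\|_\infty^2\,\E\|\xi_i\|_\infty)$, which is absorbed in the same error. Summing over $i$ and applying \eqref{eq:anti} conditionally on $S$, we get
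\[
2\Big|\frac{d}{du}\E g(V_u)\Big|
\le\frac{3\Delta}{\delta^2}\,\E[g(V_u)\{1-g(V_u)\}]+\frac{C\mu}{\delta^3}
\le\frac{3\Delta\omega}{\delta\sqrt{1-u}}+\frac{C\mu}{\delta^3}.
\]
Integration over $u$ proves the second claim.
\end{proof}

\section{Proofs for Section \ref{sec:main}}\label{app:proofs}

Assumption \ref{as:1} is in force throughout. In Appendices \ref{app:rates} and \ref{app:lin}, randomness is controlled only through Lemma \ref{lem:union}. Everything in them therefore holds verbatim for the starred objects.

\subsection{Uniform convergence rates}\label{app:rates}

By Conditions (iv) and (v) and the inverse function theorem, $Q_{\vx}$ is $C^4$ on $\cT'$ for each $\vx\in\cX$. Since $\cX$ spans $\R^d$, so is $\beta$. It follows that the first four derivatives of $Q_{\vx}(\tau)$ in $\tau$ are bounded and jointly continuous on $\cX_0\times\cT'$. As $J$ is Lipschitz and $J(\tau)\succeq c_1\Omega$, the inverse $J^{-1}$ is bounded and Lipschitz on $\cT'$. At the mode,
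\[
s_{\vx}'(\tau_{\vx})=0,\qquad
s_{\vx}''(\tau_{\vx})=-\frac{f''(m(\vx)\mid\vx)}{f(m(\vx)\mid\vx)^4}\ge\frac{c_2}{C_1^4},
\]
so $a_{\vx}$ is bounded on $\cX_0$. Finally, $I(U\le\tau)=I(Y\le\vX^T\beta(\tau))$ for $\tau\in\cT'$.

We apply Lemma \ref{lem:union} entrywise to the classes below, where $\tau,\tau'\in\cT'$ and $b,b'$ lie in a fixed ball. Theorem \ref{thm:main} needs only (a)--(d).
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{clcc}
\toprule
&Functions&$q$&$\sigma^2$\\
\midrule
(a)&$\vX\{\tau-I(U\le\tau)\}$&4&$1$\\
(b)&$\vX\{I(Y\le\vX^Tb)-I(Y\le\vX^Tb')\}$, \ $\|b-b'\|\le n^{-1/2}\log n$&4&$n^{-1/2}\log n$\\
(c)&$\sqrt h\,\phi_\tau$&4&$h$\\
(d)&$\sqrt h\,(\phi_\tau-\phi_{\tau'})$, \ $|\tau-\tau'|\le Ch\eta$, for any fixed $C$&4&$h\eta^2+h^2$\\
(e)&$\vX K''((\tau-U)/h)$, provided $\int|K'''|<\infty$&4&$h$\\
(f)&$\vX\vX^TK((Y-\vX^Tb)/h)$ \ and \ $h\,\phi_\tau\phi_{\tau'}^T$&2&$\log n$\\
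\bottomrule
\end{tabular}
\end{center}
The envelope is $C\|\vX\|$ in (a)--(e) and $C\|\vX\|^2$ in (f), which also settles the second moments in (a) and (f). In (b) the second moment is at most $C_1\E\|\vX\|^3\|b-b'\|$. In (c)--(e) the kernel factor vanishes unless $U$ lies in a set of measure $O(h)$; it is bounded, and in (d) it is $O(\eta)$. The lower bound on $\sigma^2$ holds in each row because $h\ge n^{-1/5}$.

The expected oscillation is $O(\delta)$ in (a) and (b), because $U$ and $Y$ have bounded densities given $\vX$. In (c), (d) and (f) the functions are Lipschitz in their parameters with constant $C(1+\|\vX\|^3)/h$. In (e) the expected oscillation is at most $2\delta\,\E\|\vX\|\int|K'''|$, by Fubini's theorem.

Put $W(\tau)=\G_n[\vX\{\tau-I(U\le\tau)\}]$. By (a) and (c),
\begin{equation}\label{eq:W}
\sup_{\tau\in\cT'}\big(\|W(\tau)\|+\|\G_n\phi_\tau\|\big)=O_P(\sqrt{\log n}).
\end{equation}

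\begin{lemma}[Bahadur representation]\label{lem:bah}
Uniformly in $\tau\in\cT'$,
\[
\sqrt n\{\hat\beta(\tau)-\beta(\tau)\}=J(\tau)^{-1}W(\tau)+O_P(n^{-1/4}\log n).
\]
\end{lemma}

\begin{proof}
Write $b=\beta(\tau)+v/\sqrt n$ and $v_\tau=J(\tau)^{-1}W(\tau)$. The convex function $v\mapsto n\P_n\rho_\tau(Y-\vX^Tb)$ has the subgradient
\[
\Lambda_\tau(v)=\sqrt n\,\P_n[\vX\{I(Y\le\vX^Tb)-\tau\}]=-W(\tau)+\sqrt n\,P\chi+\G_n\chi,
\]
where $\chi=\vX\{I(Y\le\vX^Tb)-I(Y\le\vX^T\beta(\tau))\}$. Taylor's formula gives $\sqrt n\,P\chi=J(\tau)v+O(\|v\|^2/\sqrt n)$. Hence, by (b),
\[
R_n:=\sup_{\tau\in\cT',\,\|v\|\le\log n}\|\Lambda_\tau(v)-J(\tau)(v-v_\tau)\|=O_P(n^{-1/4}\log n).
\]
Let $c$ be a lower bound for the eigenvalues of $J$, and put $r_n=R_n/c+1/n$. By \eqref{eq:W}, with probability tending to one all the spheres $\|v-v_\tau\|=r_n$ lie in $\{\|v\|\le\log n\}$. On such a sphere, $(v-v_\tau)^T\Lambda_\tau(v)\ge cr_n^2-R_nr_n>0$. By convexity, the objective is strictly increasing along each ray from $v_\tau$ once the ray has reached the sphere. So every minimizer is within $r_n$ of $v_\tau$.
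\end{proof}

\begin{lemma}[Derivatives of $\hat Q_{\vx}$]\label{lem:der}
Uniformly on $\cX_0\times\cT$, we have $\hat Q_{\vx}-Q_{\vx}=O_P(h^2)$, $\hat s_{\vx}-s_{\vx}=O_P(h)$, $\hat s_{\vx}'-s_{\vx}'=O_P(h\eta)$, and
\begin{equation}\label{eq:score}
\sqrt{nh^3}\{\hat s_{\vx}'(\tau)-s_{\vx}'(\tau)\}=-\vx^TJ(\tau)^{-1}\G_n\phi_\tau+O_P(\varrho).
\end{equation}
If $\int|K'''|<\infty$, then also $\hat s_{\vx}''-s_{\vx}''=O_P(\eta)$.
\end{lemma}

\begin{proof}
Differentiating the convolution $r$ times, where $r\le2$, or $r=3$ for the last claim, gives
\[
\hat Q_{\vx}^{(r)}(\tau)=\int Q_{\vx}^{(r)}(\tau-ht)K(t)\,dt+h^{-r}\int\vx^T(\hat\beta-\beta)(\tau-ht)K^{(r)}(t)\,dt.
\]
The first term is $Q_{\vx}^{(r)}(\tau)+O(h^2)$ for $r\le2$, by symmetry of $K$, and $Q_{\vx}^{(r)}(\tau)+O(h)$ for $r=3$. By Lemma \ref{lem:bah}, \eqref{eq:W} and the Lipschitz property of $J^{-1}$, the second term is
\[
\frac1{\sqrt n\,h^r}\Big\{\vx^TJ(\tau)^{-1}\int W(\tau-ht)K^{(r)}(t)\,dt+O_P(h\sqrt{\log n})\Big\}.
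\]
This is $O_P(h^{-r}\sqrt{(\log n)/n})=O_P(h^{2-r})$, which settles $r=0,1$. For $r\ge2$, $K^{(r)}$ integrates affine functions to zero, so
\[
\int W(\tau-ht)K^{(r)}(t)\,dt=-\G_n\big[\vX K^{(r-1)}((\tau-U)/h)\big].
\]
For $r=2$ this gives \eqref{eq:score}. By (c) and (e) the right side is $O_P(\sqrt{h\log n})$, which gives the rates for $\hat s_{\vx}'$ and $\hat s_{\vx}''$.
\end{proof}

\subsection{Proofs for Section \ref{sec:lin}}\label{app:lin}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
All estimates are uniform in $\vx\in\cX_0$.

\textbf{Step 1} (consistency). Suppose that $\vx_j\to\vx$ in $\cX_0$, $t_j\to t$ in $\cT$, and $s_{\vx_j}(t_j)-s_{\vx_j}(\tau_{\vx_j})\to0$. Then $s_{\vx}(t)=\lim s_{\vx_j}(\tau_{\vx_j})\le\lim s_{\vx_j}(\tau_{\vx})=s_{\vx}(\tau_{\vx})$, so $t=\tau_{\vx}$. By compactness this has two consequences. The map $\vx\mapsto\tau_{\vx}$ is continuous, and so stays away from the endpoints of $\cT$. Also, $|t-\tau_{\vx}|$ is uniformly small whenever $s_{\vx}(t)-s_{\vx}(\tau_{\vx})$ is.

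By Lemma \ref{lem:der}, $s_{\vx}(\hat\tau_{\vx})-s_{\vx}(\tau_{\vx})\le2\sup_{\cT}|\hat s_{\vx}-s_{\vx}|=o_P(1)$. Hence $\hat\tau_{\vx}-\tau_{\vx}=o_P(1)$, and with probability tending to one $\hat s_{\vx}'(\hat\tau_{\vx})=0$ for all $\vx$.

\textbf{Step 2} (expansion). On this event,
\[
-(\hat s_{\vx}'-s_{\vx}')(\hat\tau_{\vx})=s_{\vx}'(\hat\tau_{\vx})=s_{\vx}''(\tau_{\vx})(\hat\tau_{\vx}-\tau_{\vx})+O(|\hat\tau_{\vx}-\tau_{\vx}|^2).
\]
The left side is $O_P(h\eta)$, so $\hat\tau_{\vx}-\tau_{\vx}=O_P(h\eta)$. Together with $\hat Q_{\vx}-Q_{\vx}=O_P(h^2)$, this yields
\[
\hat m(\vx)-m(\vx)=s_{\vx}(\tau_{\vx})(\hat\tau_{\vx}-\tau_{\vx})+O_P(h^2)
=-\frac{s_{\vx}(\tau_{\vx})}{s_{\vx}''(\tau_{\vx})}(\hat s_{\vx}'-s_{\vx}')(\hat\tau_{\vx})+O_P(h^2).
\]
Multiply by $\sqrt{nh^3}$ and insert \eqref{eq:score} at $\tau=\hat\tau_{\vx}$. By (d) and \eqref{eq:W}, replacing $\hat\tau_{\vx}$ by $\tau_{\vx}$ in $J(\hat\tau_{\vx})^{-1}\G_n\phi_{\hat\tau_{\vx}}$ costs $O_P((\eta+\sqrt h)\sqrt{\log n})=O_P(\varrho)$. What remains is $-\G_n\psi_{\vx}$.
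\end{proof}

\subsection{Proofs for Section \ref{sec:app}}

The function $\kappa(v)=\int K'(u)K'(u+v)\,du$ is bounded and Lipschitz, and a change of variables gives
\begin{equation}\label{eq:Sigma}
\Sigma_{\ell\ell'}=\kappa\big((\tau_{\vx_\ell}-\tau_{\vx_{\ell'}})/h\big)\,a_{\vx_\ell}^T\Omega\,a_{\vx_{\ell'}}.
\end{equation}
By Assumption \ref{as:2}, the rows of $A$ have bounded $\ell^1$-norms, and the variances of $AG$ lie in $[c,C]$.

\begin{proof}[Proof of Proposition \ref{prop:key}]
Rescaling the coordinates and enlarging $N$, we may assume that $AG$ has unit variances.

\textbf{Step 1} (rounding). Let $B$ be a Brownian motion in $\R^d$ with $\Cov B(1)=\Omega$. For $\tau\in\cT$, put
\[
\zeta(\tau)=\frac1{\sqrt h}\int_0^1K'\Big(\frac{\tau-u}{h}\Big)dB(u)=\frac1{\sqrt h}\int K''(v)B(\tau-hv)\,dv.
\]
By \eqref{eq:Sigma}, the vector $Z$ with coordinates $Z_k=\sum_\ell A_{k\ell}a_{\vx_\ell}^T\zeta(\tau_{\vx_\ell})$ has the law of $AG$.

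The sums defining $\chi_k$ and $Z_k$ have boundedly many nonzero terms. Pad them with zero terms to a fixed length, and let $\theta_k$ list their coefficient vectors and quantile indices. All the $\theta_k$ lie in a fixed ball of a fixed Euclidean space. Partition that space into cubes of side $1/n$, and choose one index for each cube that contains some $\theta_k$. Let $\cJ$ be the set of chosen indices, and let $k'\in\cJ$ be the index chosen for the cube of $\theta_k$. Then $p=|\cJ|\le M\wedge n^C$, so $\log(2p)\le C\lambda$.

Since $K'$ is bounded and Lipschitz, $|\chi_k-\chi_{k'}|(u,\vx)\le Cn^{-1}h^{-3/2}\|\vx\|$. The paths of $B$ are H\"older continuous of order $1/3$ on $[0,1]$. Therefore
\[
\max_k|S_k-S_{k'}|=O_P(n^{-1/2}h^{-3/2}),\qquad
\max_k|Z_k-Z_{k'}|=O_P(n^{-1/3}h^{-1/2}).
\]
Both are $O_P(n^{-1/5})$, so \eqref{eq:key} gives
\begin{equation}\label{eq:round}
\max_k|T_k-S_{k'}|+\max_k|Z_k-Z_{k'}|=o_P(\lambda^{-1/2}).
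\end{equation}

\textbf{Step 2} (smoothing). Fix $\gamma>0$, and set $t=\gamma\lambda^{-1/2}$ and $\delta=\gamma^2\lambda^{-3/2}$. If $\gamma$ is small enough, then $pe^{-t/\delta}\le e^{(C-1/\gamma)\lambda}\le\gamma$ for all $n$. Given $b\in\R^M$, put $\bar b_j=\min\{b_k:k'=j\}$ for $j\in\cJ$. Let $g_{\pm2t}$ be the functions of Lemma \ref{lem:log} on $\R^{\cJ}$ with thresholds $\bar b$. Whenever $y\in\R^M$ and $z\in\R^{\cJ}$ satisfy $\max_k|y_k-z_{k'}|\le t$, we have
\begin{equation}\label{eq:sand}
g_{-2t}(z)-\gamma\le I(y\le b)\le g_{2t}(z)+\gamma.
\end{equation}
Indeed, if $y\le b$, then $z_j\le\bar b_j+t$ for all $j$, so $g_{2t}(z)\ge1-pe^{-t/\delta}$. If $y_k>b_k$ for some $k$, then $z_{k'}>\bar b_{k'}-t$, so $g_{-2t}(z)\le e^{-t/\delta}$.

Apply Lemma \ref{lem:log} to the subvectors $S_{\cJ}$ and $Z_{\cJ}$. We have $\omega\le C\sqrt\lambda$. The bound $|\chi_k(u,\vx)|\le Ch^{-1/2}\|\vx\|$ gives $\mu\le C(nh^3)^{-1/2}\le Cn^{-1/5}$. Hence
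\[
|\E g_{\pm2t}(S_{\cJ})-\E g_{\pm2t}(Z_{\cJ})|\le C\big(\gamma^{-2}\Delta\lambda^2+\gamma^{-6}n^{-1/5}\lambda^{9/2}\big)\to0.
\]
By \eqref{eq:round}, inequality \eqref{eq:sand} holds for $(y,z)=(T,S_{\cJ})$ and $(y,z)=(Z,Z_{\cJ})$ with probability tending to one. So both $\P(T\le b)$ and $\P(Z\le b)$ lie in the interval
\[
\big[\E g_{-2t}(Z_{\cJ})-\gamma-o(1),\ \E g_{2t}(Z_{\cJ})+\gamma+o(1)\big],
\]
where $o(1)$ does not depend on $b$. By the first claim of Lemma \ref{lem:log}, its length is at most $4t\omega+2\gamma+o(1)\le C\gamma+o(1)$. Let $n\to\infty$ and then $\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In Proposition \ref{prop:key}, take $(\tilde U_i,\tilde{\vX}_i)=(U_i,\vX_i)$ and $\chi_k=-\sum_\ell A_{k\ell}\psi_{\vx_\ell}$, and let $T$ be the statistic in the theorem. Then $\Cov(S)=A\Sigma A^T$, and $\|T-S\|_\infty=O_P(\varrho)$ by Proposition \ref{prop:lin}. Condition \eqref{eq:rate} forces $h=o(n^{-1/7})$, so it implies $\lambda\varrho^2\to0$. Thus \eqref{eq:key} holds. By \eqref{eq:W}, $\|T\|_\infty=O_P(\sqrt{\log n})$. Replacing $A$ by $\hat A$ therefore changes $T$ by $O_P(\eta\sqrt{\log n})=O_P(\varrho)$, and \eqref{eq:key} still holds.
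\end{proof}

For the bootstraps we apply Proposition \ref{prop:key} conditionally on $\cD_n$. It is enough that its hypotheses hold in probability, since every subsequence then has a further subsequence along which they hold almost surely. The second condition in \eqref{eq:key} may be checked unconditionally, because it then makes $\E[1\wedge\sqrt\lambda\|T-S\|_\infty\mid\cD_n]$ tend to zero in mean. In both applications the moment condition follows from $\P_n\|\vX\|^3\to\E\|\vX\|^3$.

\begin{proof}[Proof of Theorem \ref{thm:piv}]
By (f), uniformly for $b$ in a fixed ball,
\[
h^{-1}\P_n\big[\vX\vX^TK((Y-\vX^Tb)/h)\big]=\E[f(\vX^Tb\mid\vX)\vX\vX^T]+O(h)+O_P\Big(\frac{\log n}{\sqrt n\,h}\Big),
\]
and the last term is $O_P(h)$. The expectation is Lipschitz in $b$, and $\hat\beta(\hat\tau_{\vx})-\beta(\tau_{\vx})=O_P(h)$ by Lemma \ref{lem:bah} and Proposition \ref{prop:lin}. So $\hat J(\hat\tau_{\vx})-J(\tau_{\vx})=O_P(h)$. With Lemma \ref{lem:der} and Proposition \ref{prop:lin}, we obtain, uniformly on $\cX_0$,
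\[
\hat a_{\vx}-a_{\vx}=O_P(\eta),\qquad(\hat\tau_{\vx}-\tau_{\vx})/h=O_P(\eta).
\]

Take $(\tilde U_i,\tilde{\vX}_i)=(U_i^\circ,\vX_i)$, $\chi_k=\sum_\ell\hat A_{k\ell}\hat\psi_{\vx_\ell}$ and $T=S$. For a fixed $N$, all $\chi_k$ lie in $\cF_N$ with probability tending to one. We have $\Cov(S\mid\cD_n)=\hat A\hat\Sigma\hat A^T$, where $\hat\Sigma$ is \eqref{eq:Sigma} with $\hat\tau_{\vx}$, $\hat a_{\vx}$ and $\P_n[\vX\vX^T]=\Omega+O_P(n^{-1/2})$ in place of $\tau_{\vx}$, $a_{\vx}$ and $\Omega$. Hence $\|\Cov(S\mid\cD_n)-A\Sigma A^T\|_\infty=O_P(\eta)$, and \eqref{eq:boot} gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:np}]
Take $(\tilde U_i,\tilde{\vX}_i)=(U_i^*,\vX_i^*)$ and $\chi_k=-\sum_\ell\hat A_{k\ell}\psi_{\vx_\ell}$, and let $T$ be the statistic in the theorem. Again all $\chi_k$ lie in a fixed $\cF_N$ with probability tending to one. Since $S_k=(\G_n^*-\G_n)\chi_k$, subtracting the two expansions in Proposition \ref{prop:lin} gives $\|T-S\|_\infty=O_P(\varrho)=o_P(\lambda^{-1/2})$. By (f) and \eqref{eq:W}, uniformly in $\tau,\tau'\in\cT$,
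\[
\P_n[\phi_\tau\phi_{\tau'}^T]-(\P_n\phi_\tau)(\P_n\phi_{\tau'})^T=P[\phi_\tau\phi_{\tau'}^T]+O_P\Big(\frac{\log n}{\sqrt n\,h}\Big).
\]
Hence $\|\Cov(S\mid\cD_n)-A\Sigma A^T\|_\infty=O_P(\eta)$, and \eqref{eq:boot} gives \eqref{eq:key}.
\end{proof}

\end{document}
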